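# Area Laws and the Confinement Length in Quenched Ising Gauge Models

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study Wilson loops in kinetic Ising gauge models quenched from infinite temperature. In every dimension $d\ge2$ and at every final temperature, we prove an area law whose string tension at time $t$ is at least $c/t$. For the 2D model at $T=0$ we find the order of the tension for loops of every size, and show that three distinct area laws occur. The tension of large loops is of order $(\ln t)^2/t$. The confinement length therefore grows as $t^{1/2}/\ln t$, more slowly than the defect spacing $(t/\ln t)^{1/2}$. In Wegner's models M$_{nn}$ with $n\ge3$, the ratio of tension to defect density tends to $\pi^2/2$.

PACS numbers: 05.50.+q, 05.40.+j, 05.70.Ln

&nbsp;

Theories of phase ordering usually assume that one growing length, the spacing of the defects, describes a quenched system at late times [1]. Liu [2] carried this picture over to Ising gauge models, which have no local order parameter. From simulations and a proposed duality with annihilating random walks, he obtained the spacing $L(t)\sim(t/\ln t)^{1/2}$ in two dimensions. His simulations suggested the same law in three. For the walks much is rigorous. Bramson and Griffeath [3] found the density, Arratia [4] proved a Poisson limit on the scale $L(t)$, and Lukins, Tribe and Zaboronski [5] found the multi-point correlations at fixed separations. The phases of a gauge model, however, are distinguished by arbitrarily large Wilson loops [6], whose asymptotics these results do not give. Such loops have been studied out of equilibrium by scaling arguments [7] and by simulation [8].

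In this paper we derive rigorous growth laws from the Wilson loops. In two dimensions $L(t)$ describes them below the diffusion length $\sqrt t$. Beyond it their tension exceeds the Poisson value, first by a factor $\pi^2/4$ and finally by a factor of order $\ln t$. In three and more dimensions, where we know of no earlier rigorous bound, the confinement length is at most $C\sqrt t$.

Place a spin $\pm1$ on each link of $\mathbb Z^d$, and let $P_x$ be the product of the spins around the plaquette $x$. The initial spins are independent and unbiased. A link $e$ flips at the Glauber rate

$$\tfrac12\Big[1-\tanh\Big(\beta\sum_{x\ni e}P_x\Big)\Big],\qquad 0\le\beta\le\infty, \tag{1}$$

with $\tanh(\infty\cdot0)=0$. Let $\rho(t)$ be the density of frustrated plaquettes, those with $P_x=-1$. For an $R\times R$ square $A$ in a coordinate plane, put

$$W(R,t)=\Big\langle\prod_{x\in A}P_x\Big\rangle,\qquad \kappa(R,t)=-\frac{\ln|W(R,t)|}{|A|}. \tag{2}$$

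The string tension is $\kappa(t)=\liminf_{R\to\infty}\kappa(R,t)$, and the confinement length is $\xi(t)=\kappa(t)^{-1/2}$. All asymptotic statements refer to $t\to\infty$, with $R$ allowed to depend on $t$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

We begin with $d=2$ and $T=0$, where $\rho\sim\ln t/(4\pi t)$. Set $\Lambda=\max\{0,\ln(\min(R,t)/\sqrt t)\}$. We shall prove that

$$\kappa(R,t)\asymp\frac{\ln t+\Lambda^2}{t}\qquad\text{uniformly in }R\ge1, \tag{3}$$

and, more precisely, that

$$\kappa(R,t)\sim2\rho\qquad\text{if } R/\sqrt t\to0, \tag{4a}$$

$$\kappa(R,t)\sim\frac{\pi^2}{2}\rho\qquad\text{if } R/\sqrt t\to\infty\text{ and }\Lambda^2/\ln t\to0, \tag{4b}$$

$$\frac1{2\pi}-o(1)\le\frac{t\,\kappa(R,t)}{\Lambda^2}\le\frac1{4\ln^22}+o(1)\qquad\text{if }\Lambda^2/\ln t\to\infty. \tag{4c}$$

In particular,

$$\frac1{8\pi}-o(1)\le\frac{t\,\kappa(t)}{\ln^2t}\le\frac1{16\ln^22}+o(1),\qquad\text{so that}\qquad \xi(t)\asymp\frac{t^{1/2}}{\ln t}. \tag{5}$$

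For later use we carry out the argument for defects on $\mathbb Z^n$, $n\ge2$, with $A$ a cube of side $R$. The present case is $n=2$.

By (1), a link flips at rate $0$, $\frac12$ or $1$ when $0$, $1$ or $2$ of its plaquettes are frustrated. Hence each defect jumps to each neighboring site at rate $\frac12$, and defects annihilate on meeting. Following the standard construction [9], put Poisson arrows of rate $\frac12$ on every oriented edge. Let $X^x_s$ be the walk that follows the arrows from $x$, and let $\zeta_s$ be the set of positions of all these coalescing walks. The sign $P_y$ at time $t$ is the product of the initial signs at the sites $x$ with $X^x_t=y$. The initial signs are independent and unbiased, so

$$W(R,t)=\mathbb P(\zeta_t\cap A=\emptyset)=\mathbb P(\eta^A_t=\emptyset). \tag{6}$$

Here $\eta^A$, obtained by reading the arrows backwards, is the voter model started from $A$. In it each site copies each neighbor at rate $\frac12$.

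Let $q_s$ be the transition kernel of one walk, and let $g_t=\int_0^tq_{2s}(0)\,ds$. The theorem of Ref. [3] states that

$$p_t:=\mathbb P(0\in\zeta_t)=2\rho(t)\sim2g_t/t. \tag{7}$$

For $n=2$ we have $g_t\sim\ln t/4\pi$, while for $n\ge3$ it has a finite limit. We abbreviate $p=p_t$ and $g=g_t$.

Two known comparisons [4,9] will be needed. The first says that $\phi_t(B)=\mathbb P(\eta_t^B=\emptyset)$ obeys $\phi_t(B\cup B')\le\phi_t(B)\phi_t(B')$ for disjoint finite sets. To see this, differentiate $\mathbb E[\phi_{t-s}(\eta^B_s)\phi_{t-s}(\eta_s^{B'})]$ in $s$. Only arrows that transfer a site from one set to the other contribute. Each gives a product of two increments of opposite sign, so the derivative is nonpositive. Tiling one cube by smaller ones now gives

$$\kappa(R,t)\ge\Big(\frac rR\Big\lfloor\frac Rr\Big\rfloor\Big)^n\kappa(r,t)\qquad(r\le R). \tag{8}$$

Thus $\kappa(R,t)\ge\kappa(1,t)\ge p$, and $\kappa(R,t)$ converges to its supremum as $R\to\infty$.

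The second comparison says that coalescing walks from $B\cup B'$ can be coupled inside the union of two independent systems started from $B$ and $B'$. One deletes a walker of the second system when it first meets a walker of the first.

These facts already give (4a). Choose $R^2\ll\tau\ll t$, and let the particles move independently after time $t-\tau$. Since $\sup_xq_\tau(x,A)\to0$, Jensen's inequality yields

$$W\ge\mathbb E\prod_{x\in\zeta_{t-\tau}}\big(1-q_\tau(x,A)\big)\ge\exp\big[-(1+o(1))\,p_{t-\tau}R^n\big].$$

This matches $\kappa(R,t)\ge p$. The remaining claims follow from $\kappa(R,t)\ge p$ and three further estimates:

$$\kappa(R,t)\ge(1-o(1))\frac{\Lambda^2}{2\pi t}\qquad(n=2,\ \Lambda\to\infty), \tag{9}$$

$$\kappa(R,t)\ge(1-o(1))\frac{\pi^2p}{4}\qquad(R/\sqrt t\to\infty), \tag{10}$$

$$\kappa(R,t)\le(1+o(1))\Big[\frac{\pi^2p}{4\theta}+\mathbf 1_{n=2}\,\frac{\Lambda^2}{4(1-\theta)\,t\ln^22}\Big]\qquad(R\ge1). \tag{11}$$

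In (11), $\theta\in(0,1)$ is any fixed number. One lets $\theta\to1$ for (4b) and $\theta\to0$ for (4c). The constant in (10) is that of unusually fast extinction in a well-mixed system [10,11]. The term $\Lambda^2/t$ is a spatial effect: the last particles must travel far to meet.

We first prove (9). It suffices to take $R\le t/\ln^2t$, since (8) with $r=\lfloor t/\ln^3t\rfloor$ then covers larger $R$. Define

$$f(z)=\tfrac12\ln(t+|z|^2),\qquad \Phi_s=\sum_{x\in A}f(X_s^x-x).$$

If $A$ is empty at time $t$, every walk started in $A$ has left it, and so

$$\Phi_t-\Phi_0\ge\sum_{x\in A}\ln\frac{\operatorname{dist}(x,A^c)}{\sqrt t}\ge R^2(\Lambda-C). \tag{12}$$

Consider a particle at $y$ formed from $k$ walks started in $A$. Let $S$ be the set of their $k$ distinct displacements $y-x$. We bound $\mathbf v=\sum_{z\in S}\nabla f(z)$ using the Ahlfors–Beurling inequality [12],

$$\int_U\frac{(e\cdot z)_+}{|z|^2}\,d^2z\le\sqrt{\pi|U|}\qquad(|e|=1). \tag{13}$$

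This holds because the superlevel sets of the integrand are discs with the origin on their boundary, and such discs give equality.

The second derivatives of $f$ are $O(1/(t+|z|^2))$, and $\sum_{z\in S}(t+|z|^2)^{-1}\le C\sqrt{k/t}$. Replacing each point of $S$ by a unit square, we obtain $|\mathbf v|\le(1+o(1))\sqrt{\pi k}$. A jump of the particle by a lattice vector $e$ changes $\Phi$ by $D_e=e\cdot\mathbf v+O(\sqrt{k/t})$. Summing over the four directions, Taylor's formula gives

$$\tfrac12\sum_eD_e=O(k/t),\qquad \tfrac12\sum_eD_e^2\le(1+o(1))\pi k.$$

The masses $k$ always add up to $R^2$, so these bounds control the whole system, however it has coalesced. Take $u=\Lambda/(\pi t)$. Then $u|D_e|\le C\Lambda R/t\to0$, and Dynkin's formula gives

$$\mathbb E\,e^{u(\Phi_t-\Phi_0)}\le\exp\Big(R^2\big[Cu+(1+o(1))\tfrac\pi2u^2t\big]\Big).$$

Markov's inequality and (12) prove (9).

For (10) we turn to the voter model, with generator $\mathcal L$. We use the familiar idea that the number of disagreeing neighbors can be replaced by a function of the local density [13], here at exponential precision. Put $\tau=t/\ln t$ and $\ell=(R\sqrt t)^{1/2}$. For $A=[1,R]^n$ define

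$$w(x)=\prod_{i=1}^n e^{-\operatorname{dist}(x_i,[1,R])/\ell},\qquad V=\sum_xw(x)\sim R^n.$$

Since $\tau\ll\ell^2$, convolving $w$ with $q_s$, for $s\le\tau$, changes it by a uniform factor $1+o(1)$. The same is true of the probability kernel $q_s^2/q_{2s}(0)\le Cq_s$. With $\Delta$ the lattice Laplacian, $h=q_\tau*w$ satisfies

$$\sum|\Delta h|\le\sum|\Delta w|\le CV/(R\ell)=o(V/t).$$

Write $u_s=q_s*\mathbf 1_\eta$. Let $b(x)$ be the number of neighbors that disagree with $x$, so that $x$ flips at rate $b(x)/2$. Set

$$m=\frac1V\sum_zw\,u_\tau,\qquad B=\sum_xw\,b,\qquad Q=2\int_0^\tau\sum_zw\,u_s(1-u_s)\,ds.$$

Then $0\le m\le1$ and $0\le Q\le\tau V/2$. A flip at $x$ changes $m$ by $\pm h(x)/V$ and $Q$ by $O(\tau w(x))$. Also $\mathcal Lm=o(1/t)$. Because $\mathcal Lu_s=\partial_su_s$,

$$\mathcal L[u_s(1-u_s)](z)=\partial_s[u_s(1-u_s)](z)-\tfrac12\sum_xb(x)\,q_s(z-x)^2.$$

Integrating over $s$, and using Jensen's inequality and $g_\tau\sim g$, we find

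$$\mathcal LQ\le2Vm(1-m)-(1-o(1))\,gB. \tag{14}$$

Fix $\epsilon>0$ and introduce the bounded test function

$$\Psi=\frac gt\Big[VF(m)+\frac{H(m)Q}{4t}\Big],\qquad F(m)=\pi\int_m^1\frac{dy}{\sqrt{y(1-y)+\epsilon}},\qquad H=F'^2+\epsilon.$$

A flip at $x$ changes $\Psi$ by $(g/t)[\pm F'(m)h(x)+o(1)w(x)]$, which tends to zero uniformly. Since $h^2\le(1+o(1))w$,

$$e^{-\Psi}\mathcal Le^\Psi\le\mathcal L\Psi+\frac{g^2}{4t^2}\big(F'^2+o(1)\big)B.$$

The increment bounds also give

$$\mathcal L(VF)=o(V/t)+O(B/V),\qquad \mathcal L(HQ)=H\mathcal LQ+o(V)+O(\tau B/V).$$

Now insert (14), and use $V\gg t$ and $Hm(1-m)\le\pi^2+\epsilon$. The coefficient of $B$ becomes $(-\epsilon+o(1))g^2/4t^2$, which is negative for large $t$. Hence

$$e^{-\Psi}\mathcal Le^\Psi\le\frac{gV}{2t^2}(\pi^2+2\epsilon).$$

Initially $m=1-o(1)$, so $\Psi(A)=o(gV/t)$, whereas $\Psi(\emptyset)=gVF(0)/t$. Dynkin's formula and (6) give

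$$\kappa(R,t)\ge\frac gt\Big[F(0)-\frac{\pi^2}2-\epsilon-o(1)\Big].$$

As $\epsilon\to0$, $F(0)\to\pi^2$. By (7) this proves (10).

To prove (11) we construct a way of emptying $A$. The *cost* of an event will mean minus the logarithm of its probability. We may assume $R\ge\sqrt t\ln^2t$. A smaller $R$ can be replaced, using (8), by a multiple of order $\sqrt t\ln^2t$, for which $\Lambda^2=o(\ln t)$. Fix a small $\epsilon>0$. Constants may depend on $\epsilon$ and $\theta$, except in terms written $O(\epsilon)$.

Enclose $A$, with margin at least $\sqrt t\ln t$, in a cube $A'=[0,R')^n$ of volume $V\sim R^n$. We can arrange that $R'=2^M\ell_0$, where $\ell_0$ is even and $\ell_0^2\asymp t\ln\ln t$.

By the second comparison, adding particles or splitting them into independent groups can only lower the probability that $A$ is empty at time $t$. We may also discard all particles outside $A'$. Indeed, as independent walks they avoid $A$ at time $t$ with probability at least $\exp(-2Vt^{-10})$, by the tail bound for a single walk. We discard after every step in which particles move freely, and once at the end. This happens $O(t)$ times, at total cost $o(pV)$. It remains to remove all particles from $A'$ by time $t$, which we do in three stages.

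*The first stage reduces the density from order $p$ to $o(p)$.* At time $\epsilon t$ there are at most $5pV/\epsilon$ particles in $A'$ with probability at least $\frac12$, by (7) and Markov's inequality. Put $\delta=(\ln t)^{-1/7}$ if $n=2$, and $\delta=(\ln t)^{-2}$ if $n\ge3$. Divide space into cubic cells of volume $v\sim\delta^{-2}/p$. Use time steps of length $\tau=c_\epsilon v^{2/n}$, with $c_\epsilon$ small, and write $\gamma=\tau/(gv)$. These choices give

$$g_\tau\asymp g,\qquad \delta^{-6}\gamma\asymp\delta^{-4}\tau/t\to0,\qquad pV\tau/t\to\infty. \tag{15}$$

We claim that a group $G$ of $k\le C\delta^{-2}$ particles in one cell loses a particle during one step with probability at least

$$r(k)=\tfrac\gamma2\big[(1-O(\epsilon))k^2-Ck\big]_+. \tag{16}$$

Let $E_{xy}$ be the event that independent walks from $x$ and $y$ meet during $[\epsilon\tau,\tau]$. Once they have met, the mean time they spend together in that interval is at most $g$. Therefore

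$$\mathbb P(E_{xy})\ge\frac1g\int_{\epsilon\tau}^\tau q_{2s}(x-y)\,ds. \tag{17}$$

If $c_\epsilon$ is small, the Cauchy–Schwarz inequality on a slightly enlarged cell gives

$$\sum_{x,y\in G}q_{2s}(x-y)=\|q_s*\mathbf 1_G\|_2^2\ge(1-O(\epsilon))k^2/v.$$

The diagonal terms contribute at most $Ck/v$. Thus the sum of $\mathbb P(E_{xy})$ over unordered pairs is at least of the form (16).

To control overlaps, let $\mathcal R$ be the number of sites visited by the difference walk during $[\epsilon\tau,\tau]$. Each visited site receives mean local time at least $g_\tau$ by time $2\tau$, so $\mathbb E\mathcal R\le2\tau/g_\tau$. The Markov property at first visits gives $\mathbb E\mathcal R^2\le2(\mathbb E\mathcal R)^2$.

Given the path $X$ from $x$ and the increments of the other walk after time $\epsilon\tau$, exactly $\mathcal R$ positions of that walk at time $\epsilon\tau$ lead to a meeting. Each has probability at most $C/v$. Hence $\mathbb P(E_{xy}\mid X)\le(C/v)\,\mathbb E[\mathcal R\mid X]$. By conditional independence, two events sharing a walker have joint probability at most $C\gamma^2$. The same bound holds for disjoint pairs, which are independent. Since $k^4\gamma^2=o(k^2\gamma)$, Bonferroni's inequality proves (16).

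Suppose now that $A'$ contains $\nu V$ particles, with $\delta p\le\nu\le5p/\epsilon$. The mean number per cell is $\bar k\sim\nu v$, which tends to infinity and is $O(\delta^{-2})$. A cell with fewer than $\lceil2\bar k\rceil$ particles forms one group. Any other cell is split into groups of sizes between $\lceil2\bar k\rceil$ and twice that.

In either case, a cell with $k$ particles contributes at least $2\bar kk-\bar k^2$ to the sum of the squared group sizes. That sum is therefore at least $\bar k\nu V$. By (16), the number of particles lost dominates a sum of independent Bernoulli variables, whose means $r_j$ may be taken to satisfy

$$\sum_jr_j=\mu:=\tfrac12\lambda\tau\nu^2V,\qquad \lambda=(1-O(\epsilon))/g,\qquad r_{\max}\le C\delta^{-4}\gamma.$$

We require at least $D=\lceil\alpha\mu\rceil$ losses, where

$$\alpha=1+a^2/\nu^2,\qquad a=\pi/(\lambda\theta t).$$

By (15), $D\to\infty$ and $\alpha r_{\max}\to0$, uniformly in $\nu$. Choosing the successful groups one at a time shows that the requirement has probability at least

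$$\frac{(\mu-Dr_{\max})^D}{D!}\prod_j(1-r_j)=\exp\big[-D\,(I(\nu)+o(1))\big],\qquad I(\nu)=\ln\alpha-1+\frac1\alpha.$$

We then add particles so that exactly $D$ have been lost, and repeat until $\nu<\delta p$. Each step lowers $\arctan(\nu/a)$ by at least $a\lambda\tau/2$, so the steps take total time at most $\pi/(a\lambda)=\theta t$. Since $I$ is decreasing, their total cost is at most

$$V\int_0^\infty I(\nu)\,d\nu+o(pV)=\frac{\pi aV}2+o(pV)=\big(1+O(\epsilon)+o(1)\big)\frac{\pi^2pV}{4\theta}. \tag{18}$$

*The second stage leaves at most one particle in each cube of side $\ell_0$, at its center.* We use the standard bound for one coordinate of the walk,

$$-\ln q^{(1)}_s(x)\le\min\Big\{\frac{x^2}{2s},\ |x|\ln\Big(1+\frac{2|x|}s\Big)\Big\}+\tfrac12\ln(2+s+|x|)+C. \tag{19}$$

It follows by tilting the jump rates so that the mean displacement is $x$.

For $n=2$, first perform $J_0=\lceil\log_2(\delta p\ell_0^2)\rceil=O(\ln\ln t)$ rounds, each of duration $\epsilon t/J_0$. In each round, pair the particles within each cube and require every pair to meet. By (17), with this duration in place of $\tau$, and by (19), a pair costs $O((\ln\ln t)^2)$. A round takes $N$ particles to at most $(N+V/\ell_0^2)/2$. Thus $O(\delta pV)$ pairs are used in all, at cost $o(pV)$, and at most $2V/\ell_0^2=o(pV/\ln t)$ particles remain.

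For $n\ge3$ the number of particles is already $o(pV/\ln t)$, and no pairing is needed. In both cases we then send every particle to the center of its cube in time $\epsilon t$. This costs $O(\ln t)$ per particle, and $o(pV)$ in all.

*The third stage merges the survivors on a dyadic tree.* Let $\ell_j=2^j\ell_0$ for $0\le j\le M$. At level $j$ there are at most $V/\ell_j^n$ particles, at the centers of the cubes of side $\ell_j$. Move each by $\ell_j/2$ in every coordinate, to the center of the enclosing dyadic cube of side $2\ell_j$. The last move ends at $(R',\dots,R')$, which is outside $A'$.

The number $J$ of levels with $\ell_j\le t$ is at most $\Lambda/\ln2$ for large $t$. Give each of them time $t'/J$, where $t'=(1-\theta-4\epsilon)t$. By (19) their cost per unit volume is at most

$$\sum_{j<J}\ell_j^{-n}\Big[\frac{n\ell_j^2J}{8t'}+C\ln t\Big]=\mathbf 1_{n=2}\,\frac{J^2}{4t'}+o(p). \tag{20}$$

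Any further levels receive times $1,\frac12,\frac14,\dots$. By the second bound in (19), they cost $O(\ell_j\ln\ell_j)$ per particle, and hence $O(t^{1-n}\ln t)$ per unit volume. This is $o(p)$ for $n\ge3$. For $n=2$ such levels occur only when $\Lambda\sim\frac12\ln t$, so their cost is $o(\Lambda^2/t)$.

The total time used is at most $t$. Adding (18) and (20) and letting $\epsilon\to0$ proves (11), and with it (3)–(5).

We now pass to three and more dimensions, where the defects are extended and (6) is lost. For every $d\ge2$ there are constants $c,C>0$, depending only on $d$, such that at every final temperature

$$|W(R,t)|\le e^{-cR^2/t}\qquad(t\ge1,\ R\ge Ct). \tag{21}$$

Consequently $\xi(t)\le c^{-1/2}\sqrt t$. By (5), the power of $t$ cannot be improved in this generality. The proof uses only the finite speed of propagation and the symmetry of the initial state. Its counting step is related to the exponential-in-volume Lieb–Robinson bounds of McDonough, Yin, Lucas and Zhang [14]. Here the set to be covered is a surface that may lie anywhere in the transverse directions.

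Give each link a Poisson clock of rate one, with independent uniform marks that decide the flips. Call two links adjacent if they share a plaquette, so that each link has $z=6(d-1)$ neighbors. A self-avoiding path of adjacent links is *active* if its links ring at successively earlier times in $[0,t]$. Let $\Gamma$ be the boundary of $A$, taken in the $(1,2)$ plane. For a plaquette $x\in A$, let $\Pi_x$ be the set of its translates in the other $d-2$ directions.

If $x$ has lower left corner $(x_1,x_2)$, define $\chi=-1$ on the links $(y,y+e_2)$ with $y_2=x_2$ and $y_1>x_1$, and $\chi=1$ elsewhere. Multiplying the spins by $\chi$ preserves the initial law. It reverses exactly the plaquettes of $\Pi_x$, and therefore reverses the loop.

Run the dynamics from $\sigma$ and from $\chi\sigma$ with the same clocks and marks. The rate (1) involves only plaquettes. So a ring can flip a link in just one copy only if that link lies on $\Pi_x$, or if such a discrepancy occurred earlier at that link or an adjacent one. Chains of rings running backwards in time are almost surely finite.

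It follows that, unless an active path joins $\Gamma$ to $\Pi_x$, the two loops are still opposite at time $t$. The average over $\sigma$, given the clocks and marks, then vanishes. Hence

$$|W|\le\mathbb P(\text{active paths join }\Gamma\text{ to }\Pi_x\text{ for every }x\in A). \tag{22}$$

Put $K=2^{2z+1}e^2$ and $\ell=\lceil4Kt\rceil$, and suppose $R\ge64\ell$. Choose $m\ge R^2/4\ell^2$ plaquettes of $A$, at sup-distance at least $\ell$ from each other and from $\Gamma$. Take their active paths in turn. Of each, keep only the part after its last visit to $\Gamma$ or to the parts already kept. We obtain at most $m$ disjoint active pieces, which form a forest rooted on $\Gamma$.

The midpoints of adjacent links are at sup-distance at most one. The forest therefore has at least $\ell/4$ links that project to within distance less than $\ell/2$ of each chosen plaquette. Its total number $N$ of links, not counting $\Gamma$, satisfies

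$$N\ge m\ell/4\ge R^2/16\ell\ge4R.$$

The pieces are determined by recording the children of each link, and whether that link begins a piece. There are thus at most $2^{z(4R+N)+N}\le2^{(2z+1)N}$ possibilities. A given piece of $k$ links is active with probability at most $t^k/k!\le e^{Kt}K^{-k}$, and disjoint pieces are independent. Since $Ktm\le m\ell/4\le N$,

$$|W|\le\sum_{N\ge m\ell/4}2^{(2z+1)N}e^{Ktm}K^{-N}\le\sum_{N\ge m\ell/4}e^{-N}\le2e^{-R^2/16\ell}.$$

This proves (21). In particular, the 3D model quenched into its deconfined phase obeys an area law at every finite time $t\ge1$.

Finally, consider Wegner's models M$_{nn}$ [6] at $T=0$. Their spins sit on the $(n-1)$-cubes of $\mathbb Z^n$ and interact through the products around $n$-cubes. Each spin belongs to two $n$-cubes, so the defects are exactly the annihilating walks used above. The Wilson loop becomes the product of the spins on the boundary of a cube of side $R$. The proof of (4a), together with (10) and (11), gives for every $n\ge3$

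$$\frac{\kappa(R,t)}{\rho(t)}\to\begin{cases}2,&R/\sqrt t\to0,\\[2pt] \pi^2/2,&R/\sqrt t\to\infty.\end{cases} \tag{23}$$

Thus $\kappa(t)\sim\frac{\pi^2}2\rho(t)$ in all these models, while for $n=2$ the ratio diverges like $\ln t$.

We have not determined the constant in (5), nor shown that the limit exists. For the gauge model with $d\ge3$, Eq. (21) bounds the confinement length only from above. It does not decide the law for the density of frustrated plaquettes that Ref. [2] proposed there.
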